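\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\fgmod}{\mathsf{mod}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\strel}{\mathsf{strel}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Spectra of relative stable module categories]
{The spectra of relative stable module categories via fibre products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $S$ a discrete valuation ring with
uniformising parameter $t$ and residue field $k$. Baland, Chirvasitu and
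Stevenson proved that the Balmer spectrum of the relative stable module
category of $(S/t^n)G$ consists of $n$ disjoint copies of the spectrum of
the stable module category of $kG$. We give a short proof of their theorem.
The $i$th copy is the image of the map induced by the functor
$M\mapsto t^{i-1}M/t^iM$, and the main step is to observe that both
projections from a certain fibre product of modules split over the
coefficient ring.
\end{abstract}

\maketitle

\tableofcontents

\thispagestyle{empty}

\section{Introduction}
Fix a finite group $G$. Over a field $k$, the finitely generated
$kG$-modules form a Frobenius category $\fgmod kG$. Factoring out the maps
that pass through a projective module produces the stable module category
$\stmod kG$, whose triangles come from short exact sequences. The tensor
product over $k$, with $G$ acting diagonally, makes it a tensor triangulated
category.

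To obtain such a category over a commutative ring $R$, one admits only those
short exact sequences of $RG$-modules that are \emph{$R$-split}, meaning
split as sequences of $R$-modules. This exact structure goes back to Higman
\cite{Higman} and was developed by Brou\'e \cite{Broue} and by Benson,
Iyengar and Krause \cite{BIK}. It is again Frobenius, and its projective
objects, the \emph{weakly projective} modules, are the summands of the
induced modules $RG\otimes_RN$. The associated stable category of finitely
generated modules is the \emph{relative stable module category} $\strel RG$.
It is tensor triangulated under $\otimes_R$, with unit $R$, and it equals
$\stmod kG$ when $R=k$.

Balmer \cite{Balmer} attaches a topological space to any essentially small
tensor triangulated category $\mathcal K$. Its points are the \emph{primes}
of $\mathcal K$: the proper thick tensor ideals that contain $x$ or $y$
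whenever they contain $x\otimes y$. The space is written $\Spc\mathcal K$,
and the \emph{supports}
\[
\supp(x)=\{\mathcal P\in\Spc\mathcal K\mid x\notin\mathcal P\},
\qquad x\in\mathcal K,
\]
are a basis for its closed sets. In this language, the theorem of Benson,
Carlson and Rickard \cite{BCR} identifies $\Spc(\stmod kG)$ with
$\Proj H^*(G,k)$. The purpose of this paper is to give a simple proof of the
following result of Baland, Chirvasitu and Stevenson
\cite[Theorem 1.1]{BCS}.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group, let $S$ be a discrete valuation ring with
uniformising parameter $t$ and residue field $k$, and put $R_n=S/t^n$ for
$n\geq1$. Then
\[
\Spc(\strel R_nG)\cong\coprod_{i=1}^n\Spc(\stmod kG)
\]
as topological spaces.
\end{theorem}

The only earlier proof that we know is the one in \cite{BCS}. It splits the
spectrum inductively by means of semi-orthogonal decompositions, whose pieces
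are the kernels of base change from $R_i$ to $R_{i-1}$. Most of the work goes
into showing that each kernel is tensor equivalent to $\stmod kG$. This
involves finding a generator, putting the modules in the kernel into a normal
form, and lifting idempotents in order to compute syzygies and split off
projective summands.

We work with one prime $\mathcal P$ at a time and never consider these
kernels. There is a unique $i$ for which $\mathcal P$ contains $R_{i-1}$ but
not $R_i$. Comparing two modules through a fibre product shows that whether
$M$ lies in $\mathcal P$ depends only on the $kG$-module $t^{i-1}M/t^iM$. The
same fibre product shows that these $kG$-modules, for $M\in\mathcal P$, form
a prime of $\stmod kG$. Besides generalities on stable categories, the
argument needs only the fact that a finitely generated $R_n$-module is a
direct sum of cyclic modules. It also describes every prime and every support
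explicitly in terms of those for $kG$.

Several ingredients are borrowed. The functor $M\mapsto t^{n-1}M$ and its
monoidal structure come from \cite[Section 5]{BCS}, and the module built in
Lemma~\ref{lem:lift} is the module $\Omega_i^{-1}\Omega_1X$ used there.
Lemma~\ref{lem:split} is a direct form of the splitting in
\cite[Remark 6.10]{BIK} and in Theorem A.5 of Stevenson's appendix to that
paper. Comparing two surjections by their fibre product is the device behind
Schanuel's lemma, and Xu \cite{Xu} finds the primes for category algebras by
a similar plan of pulling them back along a family of tensor functors. Our
contribution is Lemma~\ref{lem:fibre} and its use in
Section~\ref{sec:descent}. No result of \cite{BCS} is assumed.

\section{Notation and calculations with modules}\label{sec:modules}
We keep the notation of Theorem~\ref{thm:main}, with no restriction on the
characteristic of $k$. All modules are finitely generated. For
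$0\leq i\leq n$ we put
\[
R_i=S/t^i,\qquad A_i=R_iG,
\]
so that $R_0=0$ and $R_1=k$. We regard $A_i$-modules as $A_n$-modules killed
by $t^i$, and we let $G$ act trivially on $R_i$. We write
$\mathcal D=\strel A_n$ and abbreviate $\otimes_{R_n}$ to $\otimes$. Thus
$M\otimes R_i\cong M/t^iM$ for every $A_n$-module $M$.

We use three standard facts about the stable category of a Frobenius category
(see \cite[Section I.2]{Happel} for background). Its distinguished triangles
are, up to isomorphism, those induced by admissible short exact sequences. An
exact functor between Frobenius categories that preserves projectives induces
a triangulated functor. Finally, two $kG$-modules are isomorphic in
$\stmod kG$ exactly when they become isomorphic as modules after projective
summands are added to each.

For $1\leq i\leq n$, define $F_i\colon\fgmod A_n\to\fgmod kG$ by
\[
F_iM=t^{i-1}M/t^iM.
\]
Note that $F_iR_a\cong k$ if $a\geq i$, that $F_iR_a=0$ if $a<i$, and that
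$F_iM=t^{i-1}M$ when $M$ is an $A_i$-module.

\begin{lemma}\label{lem:functor}
The functor $F_i$ induces a tensor triangulated functor
$\mathcal D\to\stmod kG$.
\end{lemma}

\begin{proof}
The formula for $F_i$ defines an additive functor on $R_n$-modules. Hence
$F_i$ takes $R_n$-split exact sequences to exact sequences, and it takes
$A_n\otimes N$ to the free module $kG\otimes_kF_iN$. It therefore induces a
triangulated functor on stable categories.

We have $F_iR_n\cong k$, and there is a natural $G$-equivariant map
\[
F_iM\otimes_kF_iN\longrightarrow F_i(M\otimes N),\qquad
[t^{i-1}x]\otimes[t^{i-1}y]\longmapsto[t^{i-1}(x\otimes y)].
\]
It is well defined because $t^{i-1}(x\otimes y)$ lies in $t^i(M\otimes N)$ as
soon as $t^{i-1}x\in t^iM$ or $t^{i-1}y\in t^iN$. It is visibly compatible
with the unit, associativity and symmetry. To check that it is bijective we
may forget $G$ and, by additivity, take $M=R_a$ and $N=R_b$. Then
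$M\otimes N=R_{\min(a,b)}$, so the map is the identity of $k$ if $a,b\geq i$,
and both sides vanish otherwise.
\end{proof}

\begin{lemma}\label{lem:lift}
Every $kG$-module $X$ is isomorphic to $F_iM$ for some $A_i$-module $M$.
\end{lemma}

\begin{proof}
Write $X=V/K$ with $V$ a free $SG$-module, and let $M=V/t^{i-1}K$. Since
$tV\subseteq K$, we have $t^iM=0$. Since multiplication by $t^{i-1}$ is
injective on $V$, we have $F_iM=t^{i-1}V/t^{i-1}K\cong V/K$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:fibre}
Let $M$ and $N$ be $A_i$-modules and let $f\colon F_iM\to F_iN$ be a
surjective homomorphism. There are $R_n$-split exact sequences of
$A_i$-modules
\[
0\longrightarrow N'\longrightarrow E\longrightarrow M\longrightarrow0
\qquad\text{and}\qquad
0\longrightarrow L\longrightarrow E\longrightarrow N\longrightarrow0
\]
in which $t^{i-1}N'=0$ and $t^{i-1}L\cong\ker f$.
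\end{lemma}

\begin{proof}
Define surjections $\alpha\colon M\to t^{i-1}N$ and
$\beta\colon N\to t^{i-1}N$ by $\alpha(x)=f(t^{i-1}x)$ and
$\beta(y)=t^{i-1}y$, and form their fibre product
\[
E=\{(x,y)\in M\oplus N\mid\alpha(x)=\beta(y)\}.
\]
The projections from $E$ to $M$ and to $N$ are surjective, with kernels
$N'=\ker\beta$ and $L=\ker\alpha$ respectively. The definitions give
$t^{i-1}N'=0$ and $t^{i-1}L=\ker f$.

As an $R_i$-module, $M=M_0\oplus M_1$ with $M_0$ free and $t^{i-1}M_1=0$. The
projection $E\to M$ has an $R_i$-linear section over $M_0$ because $M_0$ is
free. Over $M_1$ it has the section $x\mapsto(x,0)$, because $\alpha$
vanishes on elements killed by $t^{i-1}$. So the first sequence is
$R_n$-split. The map $\beta$ also vanishes on elements killed by $t^{i-1}$,
so the same argument splits the second sequence.
\end{proof}

\section{Splitting the spectrum}\label{sec:split}
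For $1\leq i\leq n$ we set
\[
U_i=\{\mathcal P\in\Spc\mathcal D\mid
R_{i-1}\in\mathcal P\text{ and }R_i\notin\mathcal P\}
=\supp(R_i)\setminus\supp(R_{i-1}).
\]

\begin{lemma}\label{lem:split}
The sets $U_1,\ldots,U_n$ are open and closed, and they partition
$\Spc\mathcal D$.
\end{lemma}

\begin{proof}
The isomorphisms $R_{i-1}\cong R_{i-1}\otimes R_i$ give a chain of closed sets
\[
\varnothing=\supp(R_0)\subseteq\supp(R_1)\subseteq\cdots\subseteq
\supp(R_n)=\Spc\mathcal D,
\]
so it is enough to show that each of them is open. Let $C_i$ be a cone in
$\mathcal D$ of the quotient map $R_n\to R_i$. This map becomes invertible on
tensoring with $R_i$, so $C_i\otimes R_i\cong0$. Hence every prime contains
$C_i$ or $R_i$. No prime contains both, since it would then contain the unit
$R_n$. Thus $\supp(R_i)$ is the complement of the closed set $\supp(C_i)$.
\end{proof}

\section{Descending primes to the residue field}\label{sec:descent}
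It remains to identify each $U_i$ with $\Spc(\stmod kG)$. The point is to
show that every prime in $U_i$ is a preimage under $F_i$.

\begin{lemma}\label{lem:membership}
Let $\mathcal P\in U_i$.
\begin{enumerate}
\item In the situation of Lemma~\ref{lem:fibre}, if two of $L$, $M$ and $N$
lie in $\mathcal P$, then so does the third.
\item If $M$ and $N$ are $A_n$-modules with $F_iM\cong F_iN$ in $\fgmod kG$,
then $M\in\mathcal P$ if and only if $N\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A module killed by $t^{i-1}$ is isomorphic to its tensor product with
$R_{i-1}$, and so lies in $\mathcal P$.

(1) The two sequences of Lemma~\ref{lem:fibre} give triangles in
$\mathcal D$. As $N'\in\mathcal P$, the first shows that $E\in\mathcal P$ if
and only if $M\in\mathcal P$. The claim now follows from the second.

(2) Replacing $M$ by $M\otimes R_i\cong M/t^iM$ does not change $F_iM$. Nor
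does it change whether $M$ lies in $\mathcal P$, since $\mathcal P$ is prime
and $R_i\notin\mathcal P$. We may therefore assume that $M$, and likewise
$N$, is an $A_i$-module. Apply Lemma~\ref{lem:fibre} to an isomorphism
$F_iM\to F_iN$. Then $t^{i-1}L=0$, so $L\in\mathcal P$ and (1) applies.
\end{proof}

\begin{proposition}\label{prop:descent}
For each $\mathcal P\in U_i$ there is a prime $\mathcal Q$ of $\stmod kG$
such that $\mathcal P=F_i^{-1}(\mathcal Q)$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ consist of the $kG$-modules that are isomorphic, as modules,
to $F_iM$ for some $M\in\mathcal P$. By Lemma~\ref{lem:membership}(2), every
$A_n$-module $M$ satisfies
\begin{equation}\label{eq:test}
F_iM\in\mathcal Q\iff M\in\mathcal P,
\end{equation}
so we need only show that $\mathcal Q$ is a prime of $\stmod kG$.

The functor $F_i$ reaches every $kG$-module up to isomorphism, and it
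preserves direct sums and tensor products. Hence \eqref{eq:test} transfers
the following properties from $\mathcal P$ to $\mathcal Q$:
\begin{align*}
X\oplus Y\in\mathcal Q&\iff X\in\mathcal Q\text{ and }Y\in\mathcal Q,\\
X\otimes_kY\in\mathcal Q&\iff X\in\mathcal Q\text{ or }Y\in\mathcal Q.
\end{align*}
It also gives $k\cong F_iR_n\notin\mathcal Q$ and
$kG\cong F_iA_n\in\mathcal Q$, because $A_n$ is zero in $\mathcal D$. In
particular, $\mathcal Q$ contains all projective modules and is closed under
isomorphism in $\stmod kG$.

Finally, let $0\to X\to Y\to Z\to0$ be an exact sequence of $kG$-modules. By
Lemma~\ref{lem:lift} we may take $Y=F_iM$ and $Z=F_iN$ for $A_i$-modules $M$
and $N$. Applied to the surjection $Y\to Z$, Lemma~\ref{lem:fibre} yields a
module $L$ with $F_iL\cong X$. By Lemma~\ref{lem:membership}(1) and
\eqref{eq:test}, if two of $X$, $Y$ and $Z$ lie in $\mathcal Q$, then so does
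the third. Thus $\mathcal Q$ is a triangulated subcategory of $\stmod kG$,
and the properties above make it a prime thick tensor ideal.
\end{proof}

We can now prove the main theorem, in a form that specifies the
homeomorphism.

\begin{theorem*}[\ref{thm:main}]
The maps $\varphi_i\colon\mathcal Q\mapsto F_i^{-1}(\mathcal Q)$, for
$1\leq i\leq n$, assemble into a homeomorphism
\[
\coprod_{i=1}^n\Spc(\stmod kG)\longrightarrow\Spc(\strel R_nG).
\]
Under it, the support of a module $M$ corresponds to
$\coprod_{i=1}^n\supp(t^{i-1}M/t^iM)$.
\end{theorem*}

\begin{proof}
By Lemma~\ref{lem:functor}, the preimage of a prime under $F_i$ is a prime.
It lies in $U_i$ because $F_iR_{i-1}=0$ and $F_iR_i\cong k$. The resulting
map $\varphi_i\colon\Spc(\stmod kG)\to U_i$ is injective by
Lemma~\ref{lem:lift} and surjective by Proposition~\ref{prop:descent}. By
definition,
\[
\varphi_i^{-1}(\supp(M)\cap U_i)=\supp(F_iM).
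\]
As $M$ varies, the sets $\supp(M)\cap U_i$ form a basis of closed sets for
$U_i$. By Lemma~\ref{lem:lift}, the sets $\supp(F_iM)$ form one for
$\Spc(\stmod kG)$. So $\varphi_i$ is a homeomorphism onto $U_i$, and
Lemma~\ref{lem:split} finishes the proof.
\end{proof}

\begin{remark}
Although it was not needed above, the equivalence of
\cite[Theorem 5.4]{BCS}, stated for a Verdier quotient, also follows from
Lemma~\ref{lem:fibre}. Let $\mathcal I$ be the thick tensor ideal of
$\mathcal D$ generated by $R_{n-1}$. Then $F_n$ induces a tensor triangulated
functor $F\colon\mathcal D/\mathcal I\to\stmod kG$, which is essentially
surjective by Lemma~\ref{lem:lift}.

Any homomorphism $f\colon F_nM\to F_nN$ can be made surjective by adding a
free $A_n$-module to $M$. The projection $E\to M$ of Lemma~\ref{lem:fibre} is
then invertible in $\mathcal D/\mathcal I$, and $F$ sends the fraction
$M\leftarrow E\to N$ to $f$. So $F$ is full. If $F_nM$ is projective, then
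Lemma~\ref{lem:lift} gives an isomorphism
$F_n(M\oplus M')\cong F_n(A_n^{\oplus r})$ for some $M'$ and $r$. For this
isomorphism both projections from $E$ are invertible in
$\mathcal D/\mathcal I$, so $M$ is zero there. Thus $F$ has zero kernel.

Faithfulness now follows by a standard argument. Suppose that $Fu=0$, and let
$v$ be the map following $u$ in a triangle. Then $Fv$ is a split
monomorphism, so by fullness $F(wv)$ is the identity for some $w$. The cone
of $wv$ is killed by $F$, so $wv$ is invertible, and $vu=0$ forces $u=0$.
\end{remark}

\section{An example: groups of order $p$}\label{sec:example}
Suppose that $k$ has characteristic $p>0$ and that $G$ has order $p$. An
indecomposable non-projective $kG$-module $X$ has dimension less than $p$, so
$k$ is a summand of $X\otimes_kX^*$. It follows that the zero ideal is the
only prime of $\stmod kG$. By the main theorem, $\Spc\mathcal D$ is the
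discrete space on the $n$ primes
\[
\mathcal P_i=\{M\in\mathcal D\mid t^{i-1}M/t^iM\text{ is a free
$kG$-module}\},\qquad1\leq i\leq n.
\]

In \cite[Section 6]{BCS} these primes are described instead by generators,
using the modules $W_j=A_j/St^{j-1}\nu$, where $\nu=\sum_{g\in G}g$. To
compare the two descriptions, observe that
\[
F_iW_j\cong
\begin{cases}
kG&\text{if }i<j,\\
kG/k\nu&\text{if }i=j,\\
0&\text{if }i>j.
\end{cases}
\]
The module $kG/k\nu$ has dimension $p-1$ and so is not free. Hence
$\supp(W_j)=\{\mathcal P_j\}$, and $\mathcal P_j$ is the prime called
$\mathcal P_{j,n}$ in \cite{BCS}.

\begin{thebibliography}{9}

\bibitem{BCS}
S.~Baland, A.~Chirvasitu and G.~Stevenson,
\emph{The prime spectra of relative stable module categories},
Trans. Amer. Math. Soc. \textbf{371} (2019), 489--503.
Numbering follows arXiv:1511.03164.

\bibitem{Balmer}
P.~Balmer,
\emph{The spectrum of prime ideals in tensor triangulated categories},
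J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem{BCR}
D.~J. Benson, J.~F. Carlson and J.~Rickard,
\emph{Thick subcategories of the stable module category},
Fund. Math. \textbf{153} (1997), 59--80.

\bibitem{BIK}
D.~J. Benson, S.~B. Iyengar and H.~Krause,
\emph{Module categories for group algebras over commutative rings},
with an appendix by G.~Stevenson,
J. K-Theory \textbf{11} (2013), 297--329.

\bibitem{Broue}
M.~Brou\'e,
\emph{Higman's criterion revisited},
Michigan Math. J. \textbf{58} (2009), 125--179.

\bibitem{Happel}
D.~Happel,
\emph{Triangulated categories in the representation theory of
finite-dimensional algebras},
London Math. Soc. Lecture Note Ser., vol.~119, Cambridge University Press,
1988.

\bibitem{Higman}
D.~G. Higman,
\emph{Modules with a group of operators},
Duke Math. J. \textbf{21} (1954), 369--376.

\bibitem{Xu}
F.~Xu,
\emph{Spectra of tensor triangulated categories over category algebras},
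arXiv:1309.3349.

\end{thebibliography}

\end{document}
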